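\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\sld}{\mathfrak{sl}_{d+1}}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Iset}{\mathbb I}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\mt}{\tilde{m}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\nt}{\tilde{n}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\thetat}{\tilde{\theta}}
\newcommand{\MdN}{\mathcal{M}_{d,N}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\pd}{\partial}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Transition formulas for Krawtchouk polynomials]{A short proof of the transition formulas for multivariate Krawtchouk polynomials}
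\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2011 Iliev proved that the multivariate Krawtchouk polynomials, written as Gelfand hypergeometric series, give the transition matrices between two weight bases of an $\sld(\Cset)$-module. He deduced their orthogonality and bispectrality. We give a shorter proof of this theorem. Summed term by term against two multinomial weights, the series collapses to a power of a bilinear form, and both transition formulas are read off from this one identity. The orthogonality relations and the two sets of difference equations follow in a few lines. The only tools are the multinomial theorem and differentiation of polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

We first recall the parameters and the polynomials, keeping the notation of \cite{I1}. The positive integers $d$ and $N$ are fixed.

\begin{Definition}\label{de1.1}
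A point of $\fK_d$ consists of a number $\nu\in\Cset\setminus\{0\}$ and complex matrices $P=\diag(p_0,\dots,p_d)$, $\Pt=\diag(\pt_0,\dots,\pt_d)$, $U=(u_{i,j})_{0\le i,j\le d}$ such that
\begin{itemize}
\item[(i)] $p_0=\pt_0=1/\nu$;
\item[(ii)] $u_{0,j}=u_{j,0}=1$ for $0\le j\le d$;
\item[(iii)] $\nu PU\Pt U^t=I_{d+1}$.
\end{itemize}
\end{Definition}

Fix such a point. By (iii), the three matrices are invertible, so the vectors $p=(p_0,\dots,p_d)$ and $\pt=(\pt_0,\dots,\pt_d)$ have nonzero entries.

For a vector $w$ and a multi-index $n$ of the same length we write
$$|w|=\sum_j w_j,\qquad w^n=\prod_j w_j^{n_j},\qquad n!=\prod_j n_j!,\qquad (w)_n=\prod_j (w_j)_{n_j},$$
where $(a)_k=a(a+1)\cdots(a+k-1)$. A prime deletes the $0$-th coordinate: if $w=(w_0,\dots,w_d)$, then $w'=(w_1,\dots,w_d)$. We put $\Iset=\{n\in\Nset_0^{d+1}:|n|=N\}$ and $\binom{N}{n}=N!/n!$ for $n\in\Iset$.

A matrix $A=(a_{i,j})_{1\le i,j\le d}$ over $\Nset_0$ has a vector of row sums $r(A)$, a vector of column sums $c(A)$, and a total $|A|=|r(A)|=|c(A)|$. Let $\MdN$ consist of those $A$ with $|A|\le N$. The multivariate Krawtchouk polynomials are given by the terminating Gelfand hypergeometric series
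\begin{equation}\label{1.1}
\cP(m,\mt)=\sum_{A\in\MdN}\frac{(-m)_{c(A)}\,(-\mt)_{r(A)}}{(-N)_{|A|}}
\prod_{i,j=1}^{d}\frac{\omega_{i,j}^{a_{i,j}}}{a_{i,j}!},
\qquad \omega_{i,j}=1-u_{i,j},
\end{equation}
where $m,\mt\in\Nset_0^d$ and $|m|,|\mt|\le N$. Griffiths \cite{G} introduced them through a generating function, and formula \eqref{1.1} is due to Mizukawa and Tanaka \cite{MT}. We take \eqref{1.1} as the definition and assume nothing else about $\cP$. In particular, we do not assume the generating function.

Extending the bivariate results of \cite{IT}, Iliev showed that the polynomials \eqref{1.1} describe the transition matrices between two weight bases of an $\sld(\Cset)$-module \cite[Theorem~5.1]{I1}. With the help of an antiautomorphism and a bilinear form compatible with it, he then obtained the orthogonality relations and the bispectral difference equations \cite[Corollary~5.3 and Theorem~6.1]{I1}.

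The work in the transition formulas lies in identifying the series \eqref{1.1} with the coefficients of a product of powers of linear forms. The proofs of this fact in \cite[Theorem~5.1]{I1}, \cite[Section~3]{M} and \cite[Proposition~1]{DG} follow a common plan, which is attributed in \cite{I2} to \cite{MT}. Each power is expanded separately, the expansions are multiplied, and a leftover power is expanded again. The summation indices are then shifted, and the factorials are regrouped into Pochhammer symbols. This gives one transition formula, and the other comes from duality or from repeating the calculation.

In the present paper we start from the series and sum it over both arguments at once. Each term of \eqref{1.1} is a function of $m$ times a function of $\mt$, so the two sums separate, and each of them is a derivative of the multinomial theorem. What remains is the multinomial expansion of $(\sum u_{i,j}y_iz_j)^N$. The calculation takes two displayed lines (Lemma~\ref{le2.1}), needs no change of summation indices, and yields both transition formulas together (Theorem~\ref{th3.1}).

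The ingredients are known. Identity \eqref{2.2} below is the classical formula for the factorial moments of the multinomial distribution, and the lemma in \cite[Section~3]{M} is its coefficientwise form. The power $(\sum u_{i,j}y_iz_j)^N$ was used by Mizukawa \cite[Section~2]{M} for orthogonality, and by Diaconis and Griffiths \cite[Section~2.3]{DG} and Feinsilver \cite[Section~2]{F} for duality. In those papers its coefficients are tied to the generating function, and the series \eqref{1.1} is handled by a separate calculation or not considered. Our contribution is to obtain this power directly from the series, which removes that calculation.

For completeness we also derive the orthogonality relations, the formulas for the bilinear form and the difference equations of \cite{I1}, at every point of $\fK_d$. We claim no new ideas in these deductions. The orthogonality argument is a version of the one in \cite{F}. The difference equations come from writing an Euler operator in two coordinate systems, as in \cite{I1,GVZ,IZ}; see also \cite[Theorem~4.1]{I2}.

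\section{A double generating function}\label{se2}

Let $y=(y_0,\dots,y_d)$ and $z=(z_0,\dots,z_d)$ be commuting variables. Recall that $|y|$ and $|z|$ are the sums of their coordinates.

\begin{Lemma}\label{le2.1}
The series \eqref{1.1} satisfies
\begin{equation}\label{2.1}
\sum_{n,\nt\in\Iset}\binom{N}{\nt}\binom{N}{n}\cP(n',\nt')\,y^{\nt}z^{n}
=\Bigl(\sum_{i,j=0}^{d}u_{i,j}y_iz_j\Bigr)^{N}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $c\in\Nset_0^d$ with $|c|\le N$. Applying $\prod_{j=1}^d(-z_j)^{c_j}\pd_{z_j}^{c_j}$ to the identity $\sum_{n\in\Iset}\binom{N}{n}z^n=|z|^N$ gives
\begin{equation}\label{2.2}
\sum_{n\in\Iset}\binom{N}{n}(-n')_{c}\,z^n=(-N)_{|c|}\,(z')^{c}\,|z|^{N-|c|}.
\end{equation}
Insert \eqref{1.1} into the left-hand side of \eqref{2.1}. For fixed $A$, formula \eqref{2.2} evaluates the sum over $n$ (take $c=c(A)$) and the sum over $\nt$ (take $c=r(A)$, with $y$ in place of $z$). Since $(y')^{r(A)}(z')^{c(A)}=\prod_{i,j=1}^d(y_iz_j)^{a_{i,j}}$, the result is
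$$\sum_{A\in\MdN}(-N)_{|A|}\bigl(|y||z|\bigr)^{N-|A|}\prod_{i,j=1}^{d}\frac{(\omega_{i,j}y_iz_j)^{a_{i,j}}}{a_{i,j}!}
=\Bigl(|y||z|-\sum_{i,j=1}^{d}\omega_{i,j}y_iz_j\Bigr)^{N}.$$
This equality is the multinomial theorem, because $(-N)_k=(-1)^kN!/(N-k)!$. By Definition~\ref{de1.1}(ii), the last bracket equals $\sum_{i,j=0}^du_{i,j}y_iz_j$.
\end{proof}

\section{The transition matrices}\label{se3}

We now describe the two bases of \cite{I1}. Put $R=\thetat\Pt U^t$, with the scalar $\thetat$ chosen so that $\det R=1$, and let $\theta=\nu/\thetat$. Definition~\ref{de1.1}(iii) says that $R^{-1}=\theta PU$. Take a row of variables $x=(x_0,\dots,x_d)$ and let $\xt=xR$. In coordinates,
\begin{equation}\label{3.1}
\xt_i=\thetat\sum_{j=0}^{d}u_{i,j}\,\pt_jx_j,
\qquad
x_j=\theta\sum_{i=0}^{d}u_{i,j}\,p_i\xt_i.
\end{equation}
Both $\{x^n\}_{n\in\Iset}$ and $\{\xt^{\nt}\}_{\nt\in\Iset}$ are bases of the space $V$ of forms of degree $N$ in $x$.

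A matrix $\beta\in\sld(\Cset)$ acts on $V$ by the derivation $\sum_{i,j}\beta_{i,j}x_i\pd_{x_j}$, which sends $x$ to $x\beta$. Hence $R\beta R^{-1}$ sends $\xt=xR$ to $xR\beta=\xt\beta$. It follows that the first basis diagonalizes the Cartan subalgebra $H$ of diagonal matrices, and the second diagonalizes $\Ht=RHR^{-1}$. The following is \cite[Theorem~5.1]{I1}.\footnote{In the arXiv text of \cite{I1}, the right-hand side of (5.1b) has the misprint $x^{\nt}$ for $\xt^{\nt}$.}

\begin{Theorem}\label{th3.1}
The two weight bases of $V$ are related by
\begin{subequations}\label{3.2}
\begin{align}
\frac{\xt^{\nt}}{\thetat^N}&=N!\sum_{n\in\Iset}\cP(n',\nt')\frac{\pt^{n}}{n!}\,x^{n}
&&\text{for }\nt\in\Iset,\label{3.2a}\\
\frac{x^{n}}{\theta^N}&=N!\sum_{\nt\in\Iset}\cP(n',\nt')\frac{p^{\nt}}{\nt!}\,\xt^{\nt}
&&\text{for }n\in\Iset.\label{3.2b}
\end{align}
\end{subequations}
\end{Theorem}

\begin{proof}
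Comparing the coefficients of $y^{\nt}$ in \eqref{2.1}, and then those of $z^n$, we get
\begin{align*}
\prod_{i=0}^{d}\Bigl(\sum_{j=0}^{d}u_{i,j}z_j\Bigr)^{\nt_i}&=\sum_{n\in\Iset}\binom{N}{n}\cP(n',\nt')\,z^n,\\
\prod_{j=0}^{d}\Bigl(\sum_{i=0}^{d}u_{i,j}y_i\Bigr)^{n_j}&=\sum_{\nt\in\Iset}\binom{N}{\nt}\cP(n',\nt')\,y^{\nt}.
\end{align*}
Set $z_j=\pt_jx_j$ and $y_i=p_i\xt_i$, and use \eqref{3.1}.
\end{proof}

At $z_0=1$, the first identity in this proof is the generating function of Griffiths. The orthogonality relations say that the two transition matrices are inverse to each other.

\begin{Corollary}\label{co3.2}
For all $n,k,\nt,\kt\in\Iset$,
\begin{subequations}\label{3.3}
\begin{align}
N!\sum_{\lambda\in\Iset}\cP(\lambda',\nt')\cP(\lambda',\kt')\frac{\pt^{\lambda}}{\lambda!}
&=\delta_{\nt,\kt}\,\frac{\nt!}{N!\,\nu^N p^{\nt}},\label{3.3a}\\
N!\sum_{\lambda\in\Iset}\cP(n',\lambda')\cP(k',\lambda')\frac{p^{\lambda}}{\lambda!}
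&=\delta_{n,k}\,\frac{n!}{N!\,\nu^N \pt^{n}}.\label{3.3b}
\end{align}
\end{subequations}
\end{Corollary}

\begin{proof}
Substitute \eqref{3.2b} into \eqref{3.2a} and compare the coefficients of $\xt^{\kt}$. Since $\theta\thetat=\nu$, this gives \eqref{3.3a}. For \eqref{3.3b}, substitute \eqref{3.2a} into \eqref{3.2b} and compare the coefficients of $x^k$.
\end{proof}

Next we recover Corollary~5.2 and Lemma~4.1 of \cite{I1}. The latter was proved there by an induction using the antiautomorphism.

\begin{Corollary}\label{co3.3}
Give $V$ the symmetric bilinear form with $\langle x^n,x^k\rangle=\delta_{n,k}\,\theta^Nn!/\pt^{n}$. Then, for $n,\nt,\kt\in\Iset$,
$$\langle x^n,\xt^{\nt}\rangle=\nu^NN!\,\cP(n',\nt'),
\qquad
\langle\xt^{\nt},\xt^{\kt}\rangle=\delta_{\nt,\kt}\,\thetat^N\frac{\nt!}{p^{\nt}}.$$
\end{Corollary}

\begin{proof}
Pairing \eqref{3.2a} with $x^n$ gives the first formula. For the second, pair \eqref{3.2a} with $\xt^{\kt}$, and apply the first formula and \eqref{3.3a}.
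\end{proof}

\section{The difference equations}\label{se4}

Let $v_0,\dots,v_d$ be the unit vectors of $\Cset^{d+1}$. In the sums below, a shifted index can leave $\Iset$ only when the accompanying factor $\nt_l$ or $n_l$ is zero, and such terms are omitted.

\begin{Theorem}\label{th4.1}
For $n,\nt\in\Iset$ and $0\le i\le d$,
\begin{subequations}\label{4.1}
\begin{align}
n_i\,\cP(n',\nt')&=\nu\pt_i\sum_{k,l=0}^{d}p_ku_{k,i}u_{l,i}\,\nt_l\,\cP\bigl(n',(\nt+v_k-v_l)'\bigr),\label{4.1a}\\
\nt_i\,\cP(n',\nt')&=\nu p_i\sum_{k,l=0}^{d}\pt_ku_{i,k}u_{i,l}\,n_l\,\cP\bigl((n+v_k-v_l)',\nt'\bigr).\label{4.1b}
\end{align}
\end{subequations}
\end{Theorem}

\begin{proof}
By \eqref{3.1} and the chain rule,
\begin{align*}
x_i\pd_{x_i}\,\xt^{\nt}&=\Bigl(\theta\sum_{k=0}^{d}p_ku_{k,i}\xt_k\Bigr)\Bigl(\thetat\pt_i\sum_{l=0}^{d}u_{l,i}\,\nt_l\,\xt^{\nt-v_l}\Bigr),\\
\xt_i\pd_{\xt_i}\,x^{n}&=\Bigl(\thetat\sum_{k=0}^{d}\pt_ku_{i,k}x_k\Bigr)\Bigl(\theta p_i\sum_{l=0}^{d}u_{i,l}\,n_l\,x^{n-v_l}\Bigr).
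\end{align*}
In the first identity, multiply out, take the coefficient of $x^n$ using \eqref{3.2a}, and cancel $\thetat^NN!\,\pt^n/n!$. This is \eqref{4.1a}. In the second, take the coefficient of $\xt^{\nt}$ using \eqref{3.2b}, and cancel $\theta^NN!\,p^{\nt}/\nt!$. This is \eqref{4.1b}.
\end{proof}

\begin{Remark}\label{re4.2}
For $1\le i\le d$, these are the equations of \cite[Theorem~6.1]{I1} with the terms grouped differently. Indeed, the terms with $k=l$ in \eqref{4.1a} have total coefficient $\sum_k\gamma_k\nt_k$, where $\gamma_k=\nu\pt_ip_ku_{k,i}^2$. Here $\gamma_0=\pt_i$ and $\sum_k\gamma_k=(RR^{-1})_{i,i}=1$. With $s=N/(d+1)$ we have $\sum_{k}(\nt_k-s)=0$, and so
$$\sum_{k=0}^{d}\gamma_k\nt_k-s=\sum_{k=0}^{d}\gamma_k(\nt_k-s)=\sum_{j=1}^{d}(\gamma_j-\gamma_0)(\nt_j-s).$$
Write $m=n'$ and $\mt=\nt'$. Subtract $s\,\cP(m,\mt)$ from both sides of \eqref{4.1a}, and list separately the remaining terms with $k=0$ or $l=0$. Since $\nu p_0=1$, we obtain
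\begin{align*}
(m_i-s)\cP(m,\mt)={}&\pt_i\sum_{l=1}^{d}u_{l,i}\mt_l\,\cP(m,\mt-v_l')\\
&+\nu\pt_i\sum_{k=1}^{d}p_ku_{k,i}(N-|\mt|)\,\cP(m,\mt+v_k')\\
&+\pt_i\sum_{j=1}^{d}(\nu p_ju_{j,i}^2-1)(\mt_j-s)\,\cP(m,\mt)\\
&+\nu\pt_i\sum_{1\le k\ne l\le d}p_ku_{k,i}u_{l,i}\mt_l\,\cP(m,\mt+v_k'-v_l'),
\end{align*}
which is \cite[(6.1a)]{I1}. The same regrouping of \eqref{4.1b}, with $\gamma_k=\nu p_i\pt_ku_{i,k}^2$ and $\sum_k\gamma_k=(R^{-1}R)_{i,i}=1$, gives \cite[(6.1b)]{I1}. Finally, the case $i=0$ of \eqref{4.1a}, with $N\cP(m,\mt)$ subtracted from both sides, is the universal equation \cite[(6.3)]{I1}.
\end{Remark}

\section{An example}\label{se5}

Take $d=1$ and $q\notin\{0,1\}$. The values $\nu=1/(1-q)$, $P=\Pt=\diag(1-q,q)$ and $u_{1,1}=1-1/q$ define a point of $\fK_1$. The series \eqref{1.1} is then the classical Krawtchouk polynomial $K_m(\mt)={}_2F_1(-m,-\mt;-N;1/q)$. At $y_0=z_0=1$, Lemma~\ref{le2.1} reads
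$$\sum_{m,\mt=0}^{N}\binom{N}{\mt}\binom{N}{m}K_m(\mt)\,y_1^{\mt}z_1^{m}
=\Bigl((1+y_1)(1+z_1)-\frac{y_1z_1}{q}\Bigr)^N,$$
with ordinary binomial coefficients. Equation \eqref{4.1b} with $i=1$ becomes the usual three-term recurrence
$$-\mt K_m(\mt)=q(N-m)\bigl(K_{m+1}(\mt)-K_m(\mt)\bigr)+(1-q)m\bigl(K_{m-1}(\mt)-K_m(\mt)\bigr).$$

\begin{thebibliography}{99}

\bibitem{DG} P.~Diaconis and R.~Griffiths, {\em An introduction to multivariate Krawtchouk polynomials and their applications}, J. Statist. Plann. Inference 154 (2014), 39--53 (arXiv:1309.0112).

\bibitem{F} P.~Feinsilver, {\em Krawtchouk-Griffiths systems I: matrix approach}, arXiv:1611.06991.

\bibitem{GVZ} V.~X.~Genest, L.~Vinet and A.~Zhedanov, {\em The multivariate Krawtchouk polynomials as matrix elements of the rotation group representations on oscillator states}, J. Phys. A 46 (2013), 505203 (arXiv:1306.4256).

\bibitem{G} R.~C.~Griffiths, {\em Orthogonal polynomials on the multinomial distribution}, Austral. J. Statist. 13 (1971), 27--35.

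\bibitem{I1} P.~Iliev, {\em A Lie-theoretic interpretation of multivariate hypergeometric polynomials}, Compos. Math. 148 (2012), 991--1002 (arXiv:1101.1683).

\bibitem{I2} P.~Iliev, {\em Meixner polynomials in several variables satisfying bispectral difference equations}, Adv. in Appl. Math. 49 (2012), 15--23 (arXiv:1112.5589).

\bibitem{IT} P.~Iliev and P.~Terwilliger, {\em The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\Cset)$}, Trans. Amer. Math. Soc. 364 (2012), 4225--4238 (arXiv:1006.5062).

\bibitem{IZ} P.~Iliev and S.~Zhu, {\em Super Krawtchouk polynomials via Lie superalgebras}, arXiv:2605.04301.

\bibitem{M} H.~Mizukawa, {\em Orthogonality relations for multivariate Krawtchouk polynomials}, SIGMA 7 (2011), Paper 017, 5 pp (arXiv:1009.1203).

\bibitem{MT} H.~Mizukawa and H.~Tanaka, {\em $(n+1,m+1)$-hypergeometric functions associated to character algebras}, Proc. Amer. Math. Soc. 132 (2004), 2613--2618.

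\end{thebibliography}

\end{document}
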